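\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathbf{H}_1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\Delta_{\mathrm H}}
\newcommand{\lap}{\lessapprox}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\su}{\mathsf u}
\newcommand{\st}{\mathrm{st}}

\title{Blow-up below the Strauss exponent for the semilinear wave equation on the first Heisenberg group with small integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real solutions of $\partial_t^2u-\Lap u=|u|^p$ on the Heisenberg group $\HH$. For every $1<p<2$ we construct smooth compactly supported data, arbitrarily small in any Sobolev space based on $L^1$, whose solutions blow up in finite time. The number $2$ is the Strauss exponent of the homogeneous dimension; the range previously known was $p\le5/3$. The main step shows that small radial solutions stay close to free waves for a long time, although these decay only like $t^{-1/2}$. It relies on the group Fourier transform and on the fact that the eigenvalues of the harmonic oscillator are odd integers.
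\end{abstract}

\section{Introduction}

This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t^2u-\Lap u=|u|^p, & x\in\HH,\ t>0,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x), & x\in\HH,
\end{cases}
\end{equation}
where $\Lap$ is the sub-Laplacian on the first Heisenberg group. We ask for which $p$ small integrable data can lead to blow-up.

On $\R^n$ the threshold for small localized data is the Strauss exponent $p_S(n)$, the positive root of $(n-1)p^2-(n+1)p-2$; see \cite{John,Strauss,Sideris,GLS}. On Heisenberg groups, the critical exponents of the heat equation and of the damped wave equation are obtained from the Euclidean ones by replacing $n$ with the homogeneous dimension $\mathcal Q$ \cite{PV,GP}. Much less is known without damping. Pohozaev and V\'eron \cite{PV} proved nonexistence of global solutions for $p\le(\mathcal Q+1)/(\mathcal Q-1)$ under a sign condition on $\int u_1$. This is the analogue of Kato's theorem \cite{Kato}; for other groups and manifolds see \cite{KTT,WZ}. To our knowledge this range has not been improved for integrable data. On $\HH$ we have $\mathcal Q=4$, so it ends at $5/3$, whereas $p_S(4)=2$.

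The \emph{Heisenberg group} $\HH$ is $\R^2\times\R$, with points $x=(z,\tau)$ and product
\[
(z,\tau)\circ(z',\tau')=\big(z+z',\tau+\tau'+\tfrac12(z_1z_2'-z_2z_1')\big).
\]
The \emph{sub-Laplacian} is $\Lap=X_1^2+X_2^2$, where $X_1=\partial_{z_1}-\frac{z_2}2\partial_\tau$ and $X_2=\partial_{z_2}+\frac{z_1}2\partial_\tau$. The Sobolev spaces $W^{k,1}$ and $H^1$ are defined with these vector fields. We have $W^{6,1}\subset H^1\subset L^4$ \cite{Folland}. Hence, for $1<p<2$ and data in $H^1\times L^2$, problem \eqref{eq} has a unique maximal solution in $\mathcal C(H^1)\cap\mathcal C^1(L^2)$, which depends continuously on the data. It propagates with speed at most one for the Carnot--Carath\'eodory distance \cite{Melrose}. We say that it \emph{blows up} if it is not global.

\begin{theorem}\label{main}
Let $1<p<2$ and $k\ge6$.
\begin{itemize}
\item[(i)] There are nonnegative $u_1\in\mathcal C_0^\infty(\HH)$ with arbitrarily small $W^{k,1}$ norm such that the solution with data $(0,u_1)$ blows up.
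\item[(ii)] There is a nonnegative $u_1\in\bigcap_jW^{j,1}$ such that the solution with data $(0,\varepsilon u_1)$ blows up for every $\varepsilon>0$.
\item[(iii)] The real data that have a global solution are nowhere dense in $W^{k,1}\times W^{k,1}$.
\end{itemize}
\end{theorem}

The blow-up is caused by waves travelling along the center. They decay like $t^{-1/2}$ \cite{BGX} and satisfy $\int|u|^p\,dx\gtrsim t^{1-p/2}$. Since they oscillate, we cannot transfer this bound to the nonlinear solution by positivity. We use the following result instead. A function is called \emph{radial} if it depends on $z$ only through $|z|$.

\begin{theorem}\label{long}
Let $1<p<2$ and $0<\theta<\theta_p\doteq\frac{p-1}{2(2-p)}$. Let $u^{\rm lin}$ be the free wave with real radial data $g_0,g_1\in\mathcal C_0^\infty(\HH)$. For small $\varepsilon>0$ the solution of \eqref{eq} with data $(\varepsilon g_0,\varepsilon g_1)$ exists on $[0,\varepsilon^{-\theta}]$, and
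\[
\sup_{0\le t\le\varepsilon^{-\theta}}\|u(t)-\varepsilon u^{\rm lin}(t)\|_{L^2}=o(\varepsilon)\qquad\text{as }\varepsilon\to0.
\]
\end{theorem}

\begin{remark}
Smallness in Theorem \ref{main} is measured in unweighted norms, and the supports in (i) grow as the norms decrease. We do not prove blow-up for small multiples of one real compactly supported datum, and we do not treat $p\ge2$.
\end{remark}

The essential feature of Theorem \ref{long} is that $\theta_p\to\infty$ as $p\to2$, although the potential $p|u|^{p-2}u$ of the linearized equation is far from integrable in time. The reason is parity. Far from its source, a free wave is a sum of odd harmonics of the phase $t^2/(4\tau)$, so it changes sign when this phase is shifted by $\pi$. Every odd function of the wave does the same, whether it is smooth or not, and three odd harmonics cannot add up to zero.

To exploit this we use spaces of Bourgain type \cite{Bourgain} and the scaling vector field \cite{Klainerman}. The argument is related to normal forms \cite{Shatah} and to space-time resonances \cite{GMS}, which were combined with Hermite expansions in \cite{Laillet}. Harmonics of a nonsmooth nonlinearity were used for the Klein--Gordon equation in \cite{MS}.

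Section \ref{s2} collects facts on the Fourier transform of radial functions, and Section \ref{s3} contains a trilinear estimate. Theorems \ref{long} and \ref{main} are proved in Sections \ref{s4} and \ref{s5}.

\section{Group Fourier transform and Laguerre functions}\label{s2}

All functions in Sections \ref{s2}--\ref{s4} are radial, so that $\Lap=\Delta_z+\frac14|z|^2\partial_\tau^2$. We use the vector fields
\[
Z=z\cdot\nabla_z,\qquad S_0=t\partial_t+2\tau\partial_\tau,\qquad S=S_0+Z.
\]
The group Fourier transform reduces to the Fourier transform in $\tau$, followed by an expansion in the functions
\[
e_\mu^\lambda(z)=\Big(\frac{|\lambda|}{2\pi}\Big)^{1/2}L_k\Big(\frac{|\lambda||z|^2}2\Big)e^{-|\lambda||z|^2/4},\qquad \mu=2k+1,\quad k\ge0,
\]
where $L_k$ is the Laguerre polynomial. Put $\nu=(\mu|\lambda|)^{1/2}$ and $r=(\mu/|\lambda|)^{1/2}$. The $e_\mu^\lambda$ form an orthonormal basis of the radial functions in $L^2(\R^2)$. They are eigenfunctions of $-\Delta_z+\lambda^2|z|^2/4$ with eigenvalues $\nu^2$.

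By the \emph{recurrence relations}, each of $Z$, $\lambda\partial_\lambda$ and $|\lambda||z|^2$ maps $e^\lambda_\mu$ to a combination of $e^\lambda_{\mu-2},e^\lambda_\mu,e^\lambda_{\mu+2}$ with coefficients $O(\mu)$. Thus, in $L^2$ estimates, $|z|$ costs a factor $r$, $\partial_\lambda$ costs $r^2$ and $Z$ costs $\mu$. Also $\nabla_z$ costs $\nu$.

The function $L_k(s)e^{-s/2}$ is bounded by $1$ on $(0,\infty)$, and its $L^4$ norm is $O(\mu^{-1/4}\log^{1/4}(1+\mu))$ \cite[Lemma 1.5.4]{Th}. Up to powers of $\log(1+\mu)$, this gives
\begin{equation}\label{lag}
\|e^\lambda_\mu\|_\infty\lesssim|\lambda|^{1/2},\qquad
\|e^\lambda_\mu\|_4+\||z|^{-1/2}e^\lambda_\mu\|_2\lesssim r^{-1/2},\qquad
\||z|^{1/2}e^\lambda_\mu\|_4\lesssim1.
\end{equation}
For the weighted $L^2$ bound, split at $|z|=1/\nu$ and $|z|=r$, and use the $L^\infty$, $L^4$ and $L^2$ norms in the three regions. For the last bound, interpolate with $\||z|^2e^\lambda_\mu\|_4\lesssim r^{3/2}$. Integration in $|z|$ also gives, for radial $h$ on $\R^2$,
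\begin{equation}\label{rad}
\||z|^{1/2}h\|_\infty^2+\||z|^{-1/2}h\|_2^2\lesssim\|h\|_2\|\nabla h\|_2.
\end{equation}

\paragraph{Notation.} Throughout, $T$ is large and $\delta>0$ is small. We write $a\lap b$ if $a\le C_\delta T^{C\delta}b$ with $C$ independent of $\delta$. An error is \emph{negligible} if it can be made $O(T^{-n})$ for any given $n$.

For $w$ on $\R\times\HH$, let $\widehat w(\omega,\lambda)=\sum_\mu\widehat w_\mu(\omega,\lambda)e_\mu^\lambda$ be its Fourier transform in $(t,\tau)$. Up to an additive constant, $S$ acts on the coefficients as $-\omega\partial_\omega-2\lambda\partial_\lambda$. For $\gamma>0$, the operator $P=(\partial_t+\gamma)^2-\Lap$ multiplies them by $\nu^2-\zeta^2$, where $\zeta=\omega-i\gamma$. Define
\[
\beta=\frac{\omega^2}\lambda,\qquad q=\frac{|\nu^2-\zeta^2|}{|\lambda|},
\]
\[
\|w\|_X^2=\sum_\mu\iint|\omega|\,q\,|\widehat w_\mu|^2\,d\omega\,d\lambda,\qquad
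\|\psi\|_Y^2=\sum_\mu\iint\frac{\lambda^2}{|\omega|}\,q\,|\widehat\psi_\mu|^2\,d\omega\,d\lambda.
\]
We use these norms only when $\gamma$, and $|\omega|,|\lambda|,\nu$ on the support of the coefficients, lie between $T^{-O(1)}$ and $T^{O(1)}$. Since $|\nu^2-\zeta^2|\ge\max\{|\nu^2-\omega^2|,\gamma|\zeta|\}$, we have, for a large fixed $C_1$,
\[
q\gtrsim\big|\mu-|\beta|\big|+d,\qquad d=d(\beta)\doteq\operatorname{dist}(\beta,2\mathbb Z+1)+T^{-C_1}.
\]

Smooth dyadic cutoffs split such a function into $O(\log^3T)$ \emph{blocks}, on which $|\omega|\sim\Omega$, $|\lambda|\sim\Lambda$ and $\nu\sim N$. These cutoffs preserve bounds for $\|w\|_X+\|Sw\|_X$. On a block $\mu\sim N^2/\Lambda$ and $r\sim N/\Lambda$, and we put
\[
v=\Omega/\Lambda,\qquad M=\Omega^2/\Lambda.
\]
A block is \emph{static} if $\Omega\le N/16$; then $q\gtrsim\mu$. Otherwise it is \emph{oscillating}; then $r\lesssim v$ and $1\le\mu\lesssim M$.

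\begin{lemma}\label{blocks}
Let $h=\sum h_\mu e^\lambda_\mu$ be the Fourier transform of a block at a point $(\omega,\lambda)$, and put $[h]^2=d^{-1}\sum q|h_\mu|^2$. If $[h]=1$, then
\begin{align}
&\|h\|_4^2+\||z|^{-\frac12}h\|_2^2\lap\frac\Lambda{N+\Omega},\qquad \|h\|_\infty^2\lap\Lambda,\qquad \|h\|_2+\||z|^{\frac12}h\|_4\lap1,\label{b1}\\
&\||z|^{\frac12}h\|_2^2\lesssim v\qquad\text{(oscillating case)},\label{b2}\\
&\||z|^{\frac12}h\|_2^2\lesssim\frac1N,\qquad\||z|^{\frac12}h\|_\infty^2\lesssim\frac\Lambda N,\qquad\||z|^{\frac12}h\|_4^2\lesssim\mu^{-\frac12}\qquad\text{(static case)}.\label{b3}
\end{align}
If $w,\psi$ are blocks with $\|w\|_X=\|\psi\|_Y=1$, then
\begin{align}
&\sup_t\|w(t)\|_2\lesssim\Big\|\int|\widehat w_\mu|\,d\omega\Big\|_{\ell^2_\mu L^2_\lambda}\lap(\mu+M)^{-1/2},\label{b4}\\
&\||z|^{\frac12}w\|_{L^\infty_\tau L^2_{t,z}}\lap1\qquad\text{if $w$ is oscillating},\label{b5}\\
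&\||z|^{-\frac12}\psi\|_{L^\infty_\tau L^2_{t,z}}\lap1,\qquad\|\psi\|_{L^\infty_xL^2_t}\lap\Omega^{1/2}.\label{b6}
\end{align}
\end{lemma}

\begin{proof}
We have $\sum_\mu d/q\lap\min\{1,N^2/\Omega^2\}$, so \eqref{b1} follows from \eqref{lag} and the Cauchy--Schwarz inequality. For \eqref{b2} and \eqref{b3} use $\||z|^{1/2}h\|_2^2\lesssim r\|h\|_2^2$ and \eqref{rad}, noting that $\|h\|_2^2\lesssim1/\mu$ in the static case. Estimate \eqref{b4} follows from $\int(|\omega|q)^{-1}d\omega\lap(\mu+M)^{-1}$ on the block. For \eqref{b5} and \eqref{b6}, apply Plancherel's formula in $t$, then \eqref{b1} or \eqref{b2}, and finally the Cauchy--Schwarz inequality with $\int_{|\lambda|\sim\Lambda}d(\beta)^{-1}\,d\lambda\lap\Lambda$.
\end{proof}

If $\mathbf 1$ denotes restriction to a frequency range of the above kind, duality and \eqref{b6} give
\begin{equation}\label{dual}
\|\mathbf 1P^{-1}G\|_X\lesssim\sup_{\|\psi\|_Y\le1}\Big|\int G\psi\Big|\lap\||z|^{1/2}G\|_{L^1_\tau L^2_{t,z}}.
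\end{equation}

\begin{lemma}\label{decay}
Let $w$ be a block with $\|w\|_X+\|Sw\|_X\le1$. For all $t,\tau_0$, all $\ell\gtrsim r^2$ and $j,k\in\{0,1\}$,
\begin{equation}\label{d1}
\|\partial_\tau^j\nabla_z^kw(t)\|^2_{L^2(|\tau-\tau_0|\le\ell)}\lap\frac{\Lambda^{2j}N^{2k}\,\ell}{|\tau_0|(\mu+M)}.
\end{equation}
Consequently,
\begin{equation}\label{d2}
\|w(t,\cdot,\tau_0)\|_{L^2_z}\lap|\tau_0|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_\mu(t,\tau)$ be the inverse Fourier transform of $\widehat w_\mu$. In the variables $(\omega,\beta)$ its phase is $\omega t+\omega^2\tau/\beta$, and $S$ differentiates at fixed $\beta$. Van der Corput's lemma in $\omega$ gives
\[
|\phi_\mu|\lesssim(\Lambda|\tau|)^{-1/2}\iint\big(|\widehat w_\mu|+|(\widehat{Sw})_\mu|\big)\,d\omega\,d\lambda.
\]
By \eqref{b4}, the function $(\mu+M)\|\phi\|_{\ell^2}^2$ is $\lap1/|\tau|$, and its integral in $\tau$ is $\lap1$. With $\varpi=(1+|\tau-\tau_0|/\ell)^{-1}$ we get $\int\varpi^2\|\phi\|_{\ell^2}^2\,d\tau\lap\ell/(|\tau_0|(\mu+M))$.

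The function $\Lambda^{-j}N^{-k}\partial_\tau^j\nabla_z^kw(t)$ is obtained from $\phi$ by a multiplier $\mathcal E(\lambda):\ell^2\to L^2_z$ with $\|\mathcal E\|\lesssim1$ and $\|\partial_\lambda\mathcal E\|\lesssim r^2\lesssim\ell$. Its adjoint is bounded for the weight $\varpi^{-2}$, so it is bounded for the weight $\varpi^2$. This proves \eqref{d1}. Taking $\ell=r^2\sim\mu/\Lambda$ and applying the Sobolev inequality in $\tau$ gives \eqref{d2}.
\end{proof}

\section{A trilinear estimate}\label{s3}

Write $\|V\|_*=\||z|^{-1/2}V\|_{L^2}$, where the norm is taken in all variables.

\begin{proposition}\label{tri}
Let $\widehat V$ be supported in $|\omega|\sim\Omega_0$, $|\lambda|\sim\Lambda_0$, with $\Omega_0,\Lambda_0$ between $T^{-O(1)}$ and $T^{O(1)}$. Let $w,\psi$ be blocks with $\|w\|_X=\|\psi\|_Y=1$, whose parameters carry the indices $1$ and $2$. Put $K=1+\max_{j=1,2}\min\{N_j,\mu_j\}$. Then
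\[
\Big|\int Vw\psi\Big|^2\lap\min\Big\{1,\frac{1+\Omega_0}K\Big\}^{1/2}\,\|d\,\widehat V\|_*\big(\|V\|_*+\|SV\|_*\big).
\]
\end{proposition}

\begin{proof}
\emph{Change of variables.} On the Fourier side we integrate over $\sum\omega_j=\sum\lambda_j=0$. Put $\Sigma=\beta_0+\beta_1+\beta_2$. For $\{i,j,k\}=\{0,1,2\}$ these constraints imply
\begin{equation}\label{id}
|\Sigma|=\frac{|\beta_0\beta_1\beta_2|}{\omega_k^2}\Big(\frac{\lambda_i}{\omega_i}-\frac{\lambda_j}{\omega_j}\Big)^2.
\end{equation}
For $b_j(\omega,\lambda)\ge0$, let $B_j(\beta,\omega)=|\lambda||\omega|^{-1/2}b_j$, so that $\iint B_j^2\,d\beta\,d\omega/|\omega|=\|b_j\|_2^2$. For fixed $\beta_0,\beta_1,\beta_2$ the constraints define at most two lines $\omega_j=c_j\omega_0$. The Jacobian is $2|\lambda_1/\omega_1-\lambda_2/\omega_2|$, so \eqref{id} yields
\[
\int b_0b_1b_2\lesssim(v_0v_1v_2)^{-1/2}\int_{\mathcal D}|\Sigma|^{-1/2}\sum_{\rm lines}\int B_0B_1B_2\,\frac{d\omega_0}{|\omega_0|}\,d\beta_0\,d\beta_1\,d\beta_2.
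\]
Here $\mathcal D$ is the set of triples $(\beta_j)$ arising from the three frequency supports.

Take $b_0=\||z|^{-1/2}\widehat V\|_{L^2_z}$, $b_1=[\widehat w]$ and $b_2=[\widehat\psi]$. On each line, estimate $B_0$ in $L^\infty$ and the other two factors in $L^2$. Since $S$ differentiates at fixed $\beta$, the one-dimensional Sobolev inequality gives
\[
\int d(\beta)\sup_\omega B_0^2\,d\beta\lesssim\|d\,\widehat V\|_*(\|V\|_*+\|SV\|_*).
\]
Let $\Theta$ be the best constant in $\||z|^{1/2}\widehat w\widehat\psi\|_{L^2_z}^2\le\Lambda_2\Theta[\widehat w]^2[\widehat\psi]^2$. Let $\cJ$ be the supremum of $\int_{\mathcal D}|\Sigma|^{-1/2}\prod a_j(\beta_j)$ over $a_j\ge0$ with $\|d^{1/2}a_j\|_2\le1$. We have proved the asserted inequality with the minimum replaced by
\[
\cG=\frac{\Theta\cJ^2}{v_0M_1}.
\]
It therefore suffices to show that
\begin{equation}\label{G}
\cG\lap1\qquad\text{and}\qquad\cG^2\lap\frac{\Omega_0}{N_j}+\frac1{\mu_j}\quad(j=1,2).
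\end{equation}

\emph{Estimate of $\cJ$.} By Young's inequality we may discard the set $|\Sigma|\le T^{-C}$ for $C$ large. Note that $\int_{|\beta|\lesssim M_j}a_j\lap M_j^{1/2}$. For odd integers $n_j$ and $I_j=[n_j-1,n_j+1]$ we claim that
\begin{equation}\label{cell}
\int_{I_0\times I_1\times I_2}|\Sigma|^{-1/2}a_0a_1a_2\lap(1+|n_0+n_1+n_2|)^{-1/2}\prod_j\|d^{1/2}a_j\|_{L^2(I_j)}.
\end{equation}
Where $|\Sigma|\ge1/4$, use the $L^1$ norms of the $a_j$. Where $|\Sigma|<1/4$, some $d(\beta_j)$ is at least $1/4$, because $n_0+n_1+n_2$ is odd. Apply the Cauchy--Schwarz inequality in that variable and use $L^1$ norms in the other two. This proves \eqref{cell}.

Fix $k$. We show that either
\begin{equation}\label{J1}
\cJ\lap\Omega_k\min\{v_i,v_j\},
\end{equation}
or
\begin{equation}\label{J2}
\Omega_k\ll\Omega_i\sim\Omega_j,\quad v_i\sim v_j\doteq v,\quad M_i\sim M_j\doteq M\gtrsim1,\quad\text{and}\quad\cJ\lap\min\{1,v_k/v\}.
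\end{equation}
If $v_i\not\sim v_j$, then \eqref{J1} follows from \eqref{id} and the $L^1$ bounds. Suppose that $v_i\sim v_j=v$. Then $|\beta_i+\beta_j|\lesssim D$, where $D=v\Omega_k$ if $\Omega_k\gtrsim\Omega_i+\Omega_j$, and $D=v\Omega_k+v^2\Lambda_k$ otherwise. Put $\iota=0$ if $|\beta_i|,|\beta_j|\le1/4$ on $\mathcal D$, and $\iota=1$ otherwise. Then
\[
\iint_{|\beta_i+\beta_j|\lesssim D}a_ia_j\lap D+\iota\qquad\text{and}\qquad\cJ\lap D+\iota.
\]
For $\iota=1$ the second bound follows by summing \eqref{cell}, first over $n_k$. For $\iota=0$ it follows from the first, since $\int|\Sigma|^{-1}d(\beta_k)^{-1}d\beta_k\lap1$.

If $\Omega_k\gtrsim\Omega_i+\Omega_j$, then $\iota\lesssim D$ and \eqref{J1} holds. Otherwise $\Omega_k\ll\Omega_i\sim\Omega_j$. If $v_k\gtrsim v$, then $D\sim v\Omega_k$. If $v_k\ll v$, then \eqref{id} with $j$ and $k$ exchanged gives $|\Sigma|\sim v^2\Lambda_k\sim D$, whence
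\[
\cJ\lap(D+\iota)(M_k/D)^{1/2}\sim v\Omega_k+\iota\,v_k/v.
\]
In both cases \eqref{J1} or \eqref{J2} holds.

\emph{Proof of \eqref{G}.} Suppose that \eqref{J1} holds for every $k$. Then $\cJ^2\lap\Omega_1v_0v_1\min\{\Omega_0,\Omega_2\}$. The $L^4$ bounds in Lemma \ref{blocks} give
\[
\cG\lap\frac{\min\{\Omega_0,\Omega_2\}}{N_2+\Omega_2},
\]
with an extra factor $\mu_1^{-1/2}$ if $w$ is static. If $w$ is oscillating, then $N_1\lesssim\Omega_0+\Omega_2$. Thus \eqref{G} follows.

Suppose now that \eqref{J2} holds for some $k$. We claim that $\cG\lap\varrho/(vM)$ for $\varrho=v$, and also for $\varrho=1/N_j$ whenever the block $j\in\{1,2\}$ is static. Note that $1/N\lesssim v$ for a static block with $M\gtrsim1$.

If $k\ne1$, then $\cG\lap\Theta/(vM)$. Here $\Theta\lap\varrho$, by estimating $(|z|^{1/2}\widehat w,\widehat\psi)$ in $L^2\times L^\infty$ or in $L^4\times L^4$. If $k=1$, then $\cG\lap\Theta/(v^3\Lambda_1)$. Here $\Lambda_2\Theta\lap\Lambda_1\varrho$, by estimating $(\widehat w,|z|^{1/2}\widehat\psi)$ or $(|z|^{1/2}\widehat w,\widehat\psi)$ in $L^\infty\times L^2$. This proves the claim.

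The claim implies \eqref{G}. For an oscillating block $j$, use $N_j\lesssim\Omega_0$ if $k\ne0$, and $\mu_j\lesssim M$ if $k=0$. For a static one, use $1/v\lesssim\Omega_0$ if $k\ne0$, and $(vN_j)^2\sim M\mu_j$ if $k=0$.
\end{proof}

Suppose that $V$ is supported in $|t|+|\tau|\le T^{O(1)}$. By the $L^1$--$L^\infty$ bound for the Fourier transform, its part with $\min\{|\omega|,|\lambda|\}\le T^{-C}$ is negligible for $C$ large. Summing over dyadic pieces gives
\begin{equation}\label{crude}
\Big|\int Vw\psi\Big|\lap(\|V\|_*+\|SV\|_*)\|w\|_X\|\psi\|_Y.
\end{equation}

To benefit from the factor $d$, we compare a multiplier with a change of variables. Let $1\lesssim J\le T^{O(1)}$ and $\cZ=\{t\sim J,\ |\tau|\sim J\}$. We take $C_1$ so large that $T^{-C_1}\le1/J$. The constants defining $\cZ$ may be enlarged from one estimate to the next. Let $\cU_s$ be the multiplier $e^{is\beta}$, whose generator is $\partial_t^2\partial_\tau^{-1}$. With $y=\tau/t$, let
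\[
A=-4y\partial_t-4y^2\partial_\tau,\qquad\Phi_sh(t,z,\tau)=h(t-4sy,z,\tau-4sy^2).
\]
Since $Ay=0$, $\Phi_s$ is the flow of $A$. We use it only on $\cZ$ and only when $J\ge T^{10\delta}$. Both $\cU_s$ and $\Phi_s$ commute with $S_0$ and $Z$. Put $\cU=\cU_\pi$ and $\Phi=\Phi_\pi$. A direct computation gives
\begin{equation}\label{comm}
t^2(\partial_t^2-\partial_\tau A)=S_0^2+3S_0-2\tau\partial_\tau,\qquad
t^2(\partial_t^2-A\partial_\tau)=S_0^2-S_0-2\tau\partial_\tau.
\end{equation}

\begin{lemma}\label{compare}
Let $J\ge T^{10\delta}$ and $\Lambda\gtrsim T^{-2\delta}$. If $h(t,\tau)$ takes values in a Hilbert space and is supported in $\cZ$, then
\[
\|\mathbf 1_{|\lambda|\gtrsim\Lambda}(\cU-\Phi)h\|_2\lap J^{-1}\big(\|h\|_2+\Lambda^{-1/2}\|S_0h\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma=J\Lambda^{1/2}$ and $h^\sharp=\int\varphi(s)h(e^{s/\sigma}t,e^{2s/\sigma}\tau)\,ds$, where $\varphi\in\mathcal C_0^\infty$ has integral one. Then $\|h-h^\sharp\|_2\lesssim\sigma^{-1}\|S_0h\|_2$ and $\|S_0^2h^\sharp\|_2\lesssim\sigma\|S_0h\|_2$. Moreover,
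\[
\partial_\tau(\cU-\Phi)h^\sharp=\int_0^\pi\cU_s(\partial_t^2-\partial_\tau A)\Phi_{\pi-s}h^\sharp\,ds.
\]
Insert \eqref{comm}, write $\tau\partial_\tau=\partial_\tau\tau-1$, and divide by $i\lambda$ on the Fourier side.
\end{proof}

\begin{proposition}\label{good}
Let $V$ be supported in $\cZ\cap\{|z|\lesssim T^{2\delta}\}$. Assume that
\begin{equation}\label{V1}
\|V\|_*+\|SV\|_*+\sup_{0<|s|\le1}|s|^{-1/2}\|V(t,e^sz,\tau)-V\|_*\lap J^{1/2},
\end{equation}
and, if $J\ge T^{10\delta}$, that
\begin{equation}\label{V2}
\|(1+\Phi)V\|_*\lap J^{-1/2}.
\end{equation}
Then $|\int Vw\psi|\lap\|w\|_X\|\psi\|_Y$.
\end{proposition}

\begin{proof}
By \eqref{crude} we may assume $J\ge T^{10\delta}$. Let $w,\psi$ be normalized blocks. For $|z|\lesssim T^{2\delta}$ we have $|Z^n(w\psi)|\lesssim T^{O(1)}(T^{2\delta}K)^n$. Put $K'=T^{3\delta}K$ and replace $V$ by $\int\varphi(s)V(t,e^{s/K'}z,\tau)\,ds$, where $\varphi\in\mathcal C_0^\infty$ has integral one and many vanishing moments. By Taylor's formula for $w\psi$, the error is negligible. The new $V$ satisfies the same hypotheses, and also $\|ZV\|_*+\|S_0V\|_*\lap(KJ)^{1/2}$.

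Let $\Pi$ be a dyadic cutoff to $|\omega|\sim\Omega_0$, $|\lambda|\sim\Lambda_0$. Since $d\lesssim|1+e^{i\pi\beta}|+1/J$, Proposition \ref{tri} reduces the proof to
\[
\|\Pi(1+\cU)V\|_*\lap J^{-1/2}\Big(1+\frac K{1+\Omega_0}\Big)^{1/2}.
\]
If $\Lambda_0\ge T^{-2\delta}(1+\Omega_0)$, this follows from Lemma \ref{compare} and \eqref{V2}.

If that inequality fails and $\Omega_0\ge T^{-\delta}$, then $\Lambda_0\lesssim T^{-\delta}\Omega_0$. The identity $\partial_th=t^{-1}(S_0+2)h-2\partial_\tau(yh)$ gives
\[
\|\Pi(y^jV)\|_*\lesssim_j(J\Omega_0)^{-1}(\|V\|_*+\|S_0V\|_*)+T^{-\delta}\|\Pi(y^{j+1}V)\|_*,
\]
and iteration yields the required bound.

In the remaining case $\Omega_0+\Lambda_0\lesssim T^{-\delta}$. Write
\[
V=\sum_{j<n}\Big(\frac{1-\Phi}2\Big)^j\,\frac{1+\Phi}2V+\Big(\frac{1-\Phi}2\Big)^nV.
\]
The sum is controlled by \eqref{V2}. The last term is $A^n$ applied to an integral of functions $\Phi_sV$. Writing $A^n$ in divergence form, we see that its image under $\Pi$ has norm $\lesssim(T^{-\delta}+J^{-1})^n\|V\|_*$, which is negligible.
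\end{proof}

\section{Proof of Theorem \ref{long}}\label{s4}

\subsection{Reduction to an estimate for the potential}

Let $T=\varepsilon^{-\theta}$ and $\gamma=1/T$. Since $\theta<\theta_p$, there is $\kappa>0$ with
\[
\eta\doteq(\varepsilon T^\kappa)^{p-1}T^{2(2-p)}\le T^{-3\kappa}.
\]
We take $\delta$ much smaller than $\kappa$. Fix an even smooth function $0\le\chi\le1$ supported in $[-2,2]$, with $\chi=1$ on $[-1,1]$.

Multiply the nonlinearity in \eqref{eq} by $\vartheta\chi(t/T)$, where $\vartheta\in[0,1]$. Suppose that the resulting solution $u$ is global, and extend it to $t<0$ by $\varepsilon\chi(t)u^{\rm lin}$. Then $\su=(\varepsilon T^\kappa)^{-1}e^{-\gamma t}u$ solves
\begin{equation}\label{e1}
P\su=af(\su)+G_0,\qquad f(s)=\eta T^{-2(2-p)}|s|^p,\qquad a=\vartheta\mathbf 1_{t>0}\,\chi(t/T)e^{(p-1)t/T}.
\end{equation}
Here $G_0$ is supported in a fixed compact subset of $\{t<0\}$ and is $O(T^{-\kappa})$ in $\mathcal C^1$. Difference quotients in the dilation parameter show that $S\su$ has finite energy and solves
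\begin{equation}\label{e2}
PS\su=af'(\su)S\su+(2a+Sa)f(\su)+(S+2)G_0-2\gamma(\partial_t+\gamma)\su.
\end{equation}

For a large constant $B$, introduce the multipliers
\[
m_1=\chi(T^{-B}\omega)\chi(T^{-B}\nu),\qquad m_2=(1-\chi(T^B\omega))(1-\chi(T^B\lambda)),\qquad m=m_1m_2.
\]
Let $\mathbf 1$ be restriction to the support of $m$. We assume that
\begin{equation}\label{boot}
\mathcal N\doteq\sum_{h\in\{\su,S\su\}}\Big(\|\mathbf 1h\|_X+\sup_t\|h(t)\|_2\Big)\le1,
\end{equation}
and we shall prove that $\mathcal N\lap T^{-\kappa}$.

The energy identity and $\|\su\|_{p+1}^{p+1}\lesssim\|\su\|_2^{3-p}\|\su\|_{H^1}^{2(p-1)}$ bound the energy of $\su$, because $p<2$. The energy inequality and
\[
\||\su|^{p-1}h\|_2\lesssim\|\su\|_{H^1}^{p-1}\|h\|_2^{2-p}\|h\|_{H^1}^{p-1}
\]
then bound the energy of $S\su$ polynomially. Thus, for $h\in\{\su,S\su\}$ and some $c_p$,
\begin{equation}\label{poly}
\|h(t)\|_{H^1}+\|\partial_th(t)\|_2\lesssim(2+|t|)^{c_p}e^{-t/(2T)}.
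\end{equation}
These functions are supported in $t\ge-2$, $|z|+|\tau|^{1/2}\lesssim1+|t|$. Estimate \eqref{poly} controls their very high frequencies, and the $L^1$--$L^\infty$ bound for the Fourier transform controls the very low ones. After interpolation with $L^4$ we get, for any fixed $n$ and $B$ large,
\begin{equation}\label{trunc}
\sup_t\|(1-m)h(t)\|_{L^2\cap L^{2p}}\le T^{-n}.
\end{equation}

We regularize $f$ by $F(s)=\eta T^{-2(2-p)}\big((s^2+T^{-4})^{p/2}-T^{-2p}\big)$. This function is even, and
\[
F(0)=0,\qquad|F''|\lesssim\eta,\qquad|f'-F'|\lesssim\eta T^{-2}.
\]
The function $U=m\su$ satisfies $\|U\|_X+\|SU\|_X\lesssim1$ and
\begin{equation}\label{e3}
PU=m_1\big(aF(U)+G_0+G_1\big),\qquad\|G_1\|_{L^2(\R\times\HH)}\lesssim T^{-3/2},
\end{equation}
where $G_1=(m_2-1)(af(\su)+G_0)+a(f(\su)-F(U))$.

\begin{proposition}\label{pot}
Let $1\le t_0\le2T$ and $T^{-B}\le\tau_0\lesssim t_0^2$. Let $\Xi(t,\tau)$ be a smooth bump adapted to $\{t\sim t_0,\ |\tau|\sim\tau_0\}$, and let $C_0\ge1$ be fixed. Under \eqref{boot},
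\[
\Big|\int\Xi\,\chi\Big(\frac{|z|}{C_0t}\Big)F'(U)W\psi\Big|\lap\eta\|W\|_X\|\psi\|_Y.
\]
\end{proposition}

We first finish the proof of the theorem. Since $f(s)=f'(s)s/p$, the nonlinear terms in \eqref{e1} and \eqref{e2} have the form $\tilde af'(\su)h$, with $h\in\{\su,S\su\}$ and $\tilde a$ of the same type as $a$. We estimate them in \eqref{dual}.

By \eqref{poly} and H\"older's inequality, the regions $t\le2$ and $|\tau|\le2T^{-B}$ contribute $\lap\eta$ if $B$ is large. Cover the rest of the support by $O(\log^2T)$ cutoffs as in Proposition \ref{pot}, and replace $f'(\su)h$ by $F'(U)\,mh$. By \eqref{trunc} and the H\"older continuity of $f'$, the error has $L^2$ norm $\lap\eta T^{-3/2}$. It is supported in $|z|\lesssim T$, $|\tau|\lesssim T^2$, so it also contributes $\lap\eta$. Therefore
\[
\|\mathbf 1(\su-P^{-1}G_0)\|_X\lap\eta,\qquad\|\mathbf 1\su\|_X+\|\mathbf 1S\su\|_X\lap T^{-\kappa}.
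\]
For the last term of \eqref{e2} we used $\gamma|\zeta|\le|\nu^2-\zeta^2|$. Now \eqref{b4} and \eqref{trunc} give $\mathcal N\lap T^{-\kappa}$, so $\mathcal N\le1/2$ for small $\varepsilon$.

For $\vartheta=0$ this bound holds by \eqref{dual} alone. The solution and $\mathcal N$ depend continuously on $\vartheta$, and \eqref{poly} prevents blow-up. Hence the bounds extend to $\vartheta=1$. Finally, $P^{-1}G_0=T^{-\kappa}e^{-\gamma t}u^{\rm lin}$ for $t\ge0$, so
\[
\sup_{0\le t\le T}\|u(t)-\varepsilon u^{\rm lin}(t)\|_2\lap\varepsilon T^{-2\kappa}.
\]
It remains to prove Proposition \ref{pot}.

\subsection{Estimate of the static part}

Let $U^\st$ be the sum of the static blocks of $U$. We claim that
\begin{equation}\label{stat0}
|U^\st|\lap|\tau|^{-1}+T^{-3/2}|z|^{-1/2}.
\end{equation}
Sum the static blocks with a fixed $N$. By \eqref{e3}, the result is obtained from $aF(U)+G_0+G_1$ by a multiplier equal to $N^{-2}$ times a uniformly smooth bump in $(\omega/N,\nu^2/N^2)$. Bernstein's inequality in $t,\tau$ and \eqref{rad} show that $G_1$ contributes at most $CT^{-3/2}|z|^{-1/2}$.

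By Hulanicki's theorem \cite{Hul}, the kernel of $\varphi(-\Lap)$ is a Schwartz function depending continuously on the Schwartz function $\varphi$. So our multiplier has a convolution kernel bounded by $N^3(1+N|t|+N|x|)^{-20}$, where $|x|$ is the distance to the origin.

A ball of radius $\varrho$ centered at $(z,\tau)$ is contained in $\{|z'-z|\le\varrho\}\times I$, where $I$ is an interval centered at $\tau$ with $|I|\sim\varrho(\varrho+|z|)$. The disc occupies a fraction $O(\varrho/(\varrho+|z|))$ of each circle about the origin. Thus, for radial $G$,
\[
\int_{\rm ball}|G|\lesssim\frac{\varrho^2}{|I|}\int_I\|G(\cdot,\tau')\|_{L^1_z}\,d\tau'.
\]
Take $G=aF(U)+G_0$ at a fixed time. By \eqref{d2} and \eqref{b4}, the integrand is $\lap1/|\tau'|$ and its integral over $\R$ is $\lap1$. Its average over $I$ is therefore $\lap1/|\tau|$. Summing over $\varrho=2^j/N$ and over $N$ proves \eqref{stat0}.

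\subsection{Estimate of the nonresonant oscillating part}

Put $R=\tau_0/t_0$ and $J=t_0/R\gtrsim1$. Replace $U$ by $R^2U(Rt,Rz,R^2\tau)$, and likewise $W$, and replace $\psi$ by $R\psi(Rt,Rz,R^2\tau)$. With $\gamma$ replaced by $R\gamma$ and $F$ by $R^4F(R^{-2}\,\cdot)$, the norms, the integral in Proposition \ref{pot} and the bound on $F''$ are unchanged. Now $\Xi$ is adapted to $\cZ$, and
\begin{equation}\label{stat}
\gamma\lesssim J^{-1},\qquad\|G_1\|_2\lesssim J^{-3/2},\qquad|U^\st|\lap J^{-1}(1+|z|^{-1/2})\quad\text{on }\cZ.
\end{equation}

Call an oscillating block \emph{principal} if $T^{-\delta}\le v\le T^\delta$. Let $U^{\rm pr}$ be the sum of the principal blocks of $U$, and define
\[
U^\circ=\chi\big(4(|\beta|-\mu)\big)U^{\rm pr}\quad\text{if }J\ge T^{10\delta},\qquad U^\circ=U^{\rm pr}\quad\text{otherwise}.
\]
The multiplier used here commutes with $S$.

On a principal block $\Lambda\gtrsim T^{-2\delta}$ and $N,\mu\lap\Lambda$. Moreover $\Omega,\Lambda,M$ agree up to factors $T^{C\delta}$. Since $r\lesssim T^\delta$, such a block is negligible for $|z|\ge T^{2\delta}$. If $h$ is a principal block with $\|h\|_X\le1$, then \eqref{b4} gives $\|h(t)\|_2\lap\Lambda^{-1/2}$ and $\|\nabla_zh(t)\|_2\lap\Lambda^{1/2}$. With \eqref{rad} and Bernstein's inequality in $\tau$, we obtain at each time
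\begin{equation}\label{pr}
\||z|^{-\frac12}h\|_2+\||z|^{\frac14}h\|_4\lap1,\qquad
\||z|^{-\frac12}Zh\|_2+\||z|^{\frac12}h\|_\infty\lap\Lambda^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality we also have, for $|s|\le1$,
\begin{equation}\label{pr2}
\||z|^{-\frac12}(h(t,e^sz,\tau)-h)\|_2^2\lesssim|s|\,\|h\|_2\|\nabla_zh\|_2\lap|s|.
\end{equation}

Suppose that a multiplier is supported in a principal block, and that each derivative of its symbol in $\omega$ or $\lambda$ costs at most $CT^{2\delta}$. Derivatives of $e_\mu^\lambda$ have the same cost. By integration by parts, the multiplier is then \emph{local} in the following sense. Up to a negligible error, its output at $(t,\tau)$ depends only on the input on a set $Q$ of the form $\{|t'-t|+|\tau'-\tau|\le T^{3\delta},\ |z|\le T^{2\delta}\}$.

\begin{lemma}\label{err}
On $\cZ\cap\{|z|\lesssim T^{-\delta}J\}$ we have $|U-U^\st-U^\circ|\lap J^{-1}|z|^{-1/2}$.
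\end{lemma}

\begin{proof}
Let $h$ be an oscillating block of $U$ that is not principal. By \eqref{b4}, \eqref{rad} and Bernstein's inequality,
\[
|z|^{1/2}(|h|+|Sh|)\lap(N\Lambda/M)^{1/2}\lesssim\Omega+\Lambda.
\]
Suppose that $v>T^\delta$. We need to gain a factor $(J\Omega)^{-1}$, and we may assume $J\Omega\ge T^\delta$. With $E=2\tau\partial_\tau+Z$ we have $th=(S-E)\partial_t^{-1}h$. Iteration gives
\[
h=\sum_{j<n}t^{-j-1}(-E)^jS\partial_t^{-j-1}h+t^{-n}(-E)^n\partial_t^{-n}h.
\]
In the region considered, each $E$ costs $1+J\Lambda+|z|N\lesssim T^{-\delta}J\Omega$. This gives the gain.

If $v<T^{-\delta}$, use instead $2\tau h=(S-E)\partial_\tau^{-1}h$ with $E=t\partial_t+Z$. Each $E$ costs $J\Omega+\mu\lesssim T^{-\delta}J\Lambda$, because $\mu\lesssim v^2\Lambda$. We gain $(J\Lambda)^{-1}$, as required.

It remains to estimate a block of $U^{\rm pr}-U^\circ$ when $J\ge T^{10\delta}$. It equals $\mathcal K(aF(U)+G_0+G_1)$, where the symbol of $\mathcal K$ is a cutoff divided by $\nu^2-\zeta^2$. On its support $q\gtrsim1$, so $\mathcal K$ is local and $\sum_\mu q^{-1}\lap\min\{1,N^2/\Omega^2\}$. By \eqref{lag}, $\|\mathcal KG\|_X\lap\Lambda^{-1/2}\||z|^{1/2}G\|_2$. Then \eqref{pr} gives
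\[
\||z|^{1/2}\mathcal KG\|_\infty\lap\||z|^{1/2}G\|_2.
\]
Let $Q$ be centered in $\cZ$. Using \eqref{d1} in place of \eqref{b4} in the proof of \eqref{pr}, we find $\||z|^{1/4}U^{\rm pr}\|_{L^4(Q)}\lap J^{-1/2}$. The pointwise bounds already proved give the same for $U-U^{\rm pr}$. Hence $\||z|^{1/2}(aF(U)+G_1)\|_{L^2(Q)}\lap J^{-1}$, while $G_0=0$ on $Q$. The lemma follows.
\end{proof}

\subsection{Estimate of $(1+\Phi)U^\circ$}

We write $\|\cdot\|_{*,\cZ}$ for the norm $\|\cdot\|_*$ restricted to $\cZ$.

\begin{lemma}\label{anti}
If $J\ge T^{10\delta}$, then $\|(1+\Phi)U^\circ\|_{*,\cZ}\lap J^{-1/2}$.
\end{lemma}

\begin{proof}
Let $h$ be a block of $U^\circ$. At each $(\omega,\lambda)$ it involves only one $\mu$, and $r\sim v$. Hence $\||z|^{-1/2}e_\mu^\lambda\|_2\lap1$.

Put $g=\partial_\tau^{-1}h$. By \eqref{pr}, the functions $\cU_sh$ and $\Lambda\cU_sg$ have $\|\cdot\|_{*,\cZ}$ norm $\lap J^{1/2}$, and their $S_0$ derivatives have norm $\lap(J\Lambda)^{1/2}$. Define $g^\sharp$ as in the proof of Lemma \ref{compare}. Replacing $h$ by $\partial_\tau g^\sharp$ changes $\cU h$ and $\Phi h$ by $\lap J^{-1/2}$ in this norm. Furthermore,
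\[
(\cU-\Phi)\partial_\tau g^\sharp=\int_0^\pi\Phi_{\pi-s}(\partial_t^2-A\partial_\tau)\cU_sg^\sharp\,ds.
\]
The second identity in \eqref{comm} therefore gives
\begin{equation}\label{a1}
\|(\cU-\Phi)h\|_{*,\cZ}\lap J^{-1/2}.
\end{equation}
Since $|1+e^{i\pi\beta}|\lesssim q^{1/2}$, we have $\|(1+\cU)h\|_*\lap1$. This yields the preliminary bound
\begin{equation}\label{a2}
\|(1+\Phi)U^\circ\|_{*,\cZ}\lap1.
\end{equation}

We improve it by using the equation. Let $m_h$ be the cutoff with $h=m_hU$, and let $\cM$ have the symbol
\[
\frac{m_hm_1\,(1+e^{i\pi\beta})}{(1-e^{i\pi\beta})(\nu^2-\omega^2)}.
\]
Since $\mu$ is odd, the singularity is removable, the symbol is $O(1/\Lambda)$, and $\cM$ and $\cM\cU$ are local. By \eqref{lag},
\[
\|\cM G\|_*\lap\min\{\|G\|_2,\|G\|_{L^2_{t,\tau}L^1_z}\},
\]
and the same holds for $\cM\cU$. For the second bound, note that the operator $\mathcal R=(1-\Delta_z/N^2)^{-1}$ maps $L^1_z$ to $L^2_z$ with norm $O(N)$, while $\|\mathcal R^{-1}e^\lambda_\mu\|_2\lesssim1$ and $N\lap\Lambda$.

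Writing $\nu^2-\omega^2=(\nu^2-\zeta^2)+(\zeta^2-\omega^2)$, we get from \eqref{e3}
\[
(1+\cU)h=\cM(1-\cU)\big(aF(U)+G_0+G_1\big)+h_1,\qquad\|h_1\|_X\lap J^{-1}.
\]
By \eqref{pr}, $\|h_1\|_{*,\cZ}\lap J^{-1/2}$. The terms $G_0$ and $G_1$ are acceptable by locality and \eqref{stat}.

Let $H=\widetilde\Xi aF(U^\circ)$, where $\widetilde\Xi(t,\tau)$ is a bump at scale $J$ equal to one on an enlargement of $\cZ$. On its support, \eqref{d2} gives $\|U\|_{L^2_z}+\|U^\circ\|_{L^2_z}\lap J^{-1/2}$. Lemma \ref{err} and \eqref{stat} give $\|U-U^\circ\|_{L^2(|z|\le T^{2\delta})}\lap J^{-1}$. The support has area $O(J^2)$. By locality, we may thus replace $aF(U)$ by $H$ with an error $\lap J^{-1/2}$.

Now split $(1-\cU)H=(1-\Phi)H-(\cU-\Phi)H$. Since $F$ is even,
\[
|F(U^\circ)-F(\Phi U^\circ)|\lesssim(|U^\circ|+|\Phi U^\circ|)\,|(1+\Phi)U^\circ|.
\]
Also $(1-\Phi)(\widetilde\Xi a)=O(1/J)$. By \eqref{a2}, $\|(1-\Phi)H\|_{L^2_{t,\tau}L^1_z}\lap J^{-1/2}$.

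For the other term we work in $L^2(|z|\,dz)$. By \eqref{pr}, $H$ and $SH$ have weighted $L^2$ norms $\lap J^{1/2}$. Put
\[
H_1=\int_0^\infty e^{-2s}H(t,e^{-s}z,\tau)\,ds,
\]
so that $(2+Z)H_1=H$. Then $H_1$, $SH_1$, $ZH_1$, and hence $S_0H_1$, obey the same bound as $H$. The recurrence relations and \eqref{lag} give $\|\cM(2+Z)G\|_*\lap\||z|^{1/2}G\|_2$. Lemma \ref{compare} now yields
\[
\|\cM(\cU-\Phi)H\|_*=\|\cM(2+Z)(\cU-\Phi)H_1\|_*\lap J^{-1/2}.
\]
Thus $\|(1+\cU)h\|_{*,\cZ}\lap J^{-1/2}$, and \eqref{a1} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pot}}

Normalize $\|W\|_X=\|\psi\|_Y=1$, and split the integral with the cutoff $\chi(T^\delta|z|/t)$. In the outer part $|z|\gtrsim T^{-\delta}J$. There the potential $V$ satisfies $\|V\|_*+\|SV\|_*\lap\eta$ by \eqref{b4}, and \eqref{crude} applies.

For the inner part put $\Xi_1=\Xi\,\chi(T^\delta|z|/t)$ and $\chi_1=\chi(T^{-2\delta}|z|)$. Split $W=W^\st+W^{\rm osc}$ into static and oscillating blocks, and write
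\[
F'(U)W=\chi_1F'(U^\circ)W+F'(U^\st)W^\st+E,
\]
where
\[
E=\big(F'(U)-\chi_1F'(U^\circ)-F'(U^\st)\big)W+F'(U^\st)W^{\rm osc}.
\]

\emph{The first term.} The function $F'/\eta$ is odd and uniformly Lipschitz. Hence $V=\eta^{-1}\Xi_1\chi_1F'(U^\circ)$ satisfies \eqref{V1} by \eqref{pr} and \eqref{pr2}, and it satisfies \eqref{V2} by Lemma \ref{anti}. Proposition \ref{good} gives the required bound.

\emph{The second term.} A static block $h$ with $\|h\|_X\le1$ has $\|h\|_2\lesssim\Omega^{-1/2}$. Therefore $\|h\|_{L^2_xL^\infty_t}\lesssim1$ and $\|h(t+s)-h(t)\|_{L^2_{t,x}}\lesssim|s|^{1/2}$. Also $\|\Xi_1(t+s)-\Xi_1(t)\|_{L^\infty_xL^2_t}\lesssim|s|^{1/2}$. For $G=\Xi_1F'(U^\st)W^\st$ we deduce
\[
\|G(t+s)-G(t)\|_{L^1_xL^2_t}\lap\eta|s|^{1/2}.
\]
So the part of $G$ with $|\omega|\sim\Omega$ has $L^1_xL^2_t$ norm $\lap\eta\Omega^{-1/2}$, and \eqref{b6} gives $|\int G\psi|\lap\eta$.

\emph{The third term.} The factor in parentheses in $E$ is $\lap\eta J^{-1}|z|^{-1/2}$ on the support of $\Xi_1$. For $|z|\le T^{2\delta}$ this follows from Lemma \ref{err} and \eqref{stat}. For larger $|z|$ it follows from Lemma \ref{err} alone, since $U^\circ$ is negligible there. Hence
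\[
|z|^{1/2}|\Xi_1E|\lap\eta J^{-1}\big(|W|+(1+|z|^{1/2})|W^{\rm osc}|\big).
\]
By \eqref{b4} and \eqref{b5}, the right side has $L^2(\cZ)$ norm $\lap\eta J^{-1/2}$. Its $L^1_\tau L^2_{t,z}$ norm on $\cZ$ is then $\lap\eta$, and \eqref{b6} applies.

This proves Proposition \ref{pot} and Theorem \ref{long}.\qed

\section{Proof of Theorem \ref{main}}\label{s5}

Fix a radial function $0\le g\in\mathcal C_0^\infty(\HH)$, $g\neq0$. Let $u_\varepsilon$ be the solution with data $(0,\varepsilon g)$.

\begin{lemma}\label{lower}
Let $0<\theta<\theta_p$. There are $c,t_*>0$ such that, for small $\varepsilon$,
\[
\int|u_\varepsilon(t,x)|^p\,dx\ge c\,\varepsilon^pt^{1-p/2}\qquad(t_*\le t\le\varepsilon^{-\theta}).
\]
\end{lemma}

\begin{proof}
The coefficient $\widehat g_1(\lambda)$ of $e_1^\lambda$ is smooth for $\lambda>0$. It is nonzero for small $\lambda>0$, because $\int g>0$. Choose $0\le\varphi\in\mathcal C_0^\infty(0,\infty)$ with $\varphi\widehat g_1\neq0$, and set
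\[
\psi(t,x)=\int e^{i(\lambda\tau+t\sqrt\lambda)}\varphi(\lambda)\widehat g_1(\lambda)e_1^\lambda(z)\,d\lambda.
\]
The norm $\|\psi(t)\|_2$ is constant, and $\|\psi(t)\|_\infty\lesssim t^{-1/2}$ by van der Corput's lemma. Thus $\|\psi(t)\|_{p'}\lesssim t^{1/2-1/p}$. The scalar product $(u^{\rm lin}(t),\psi(t))$ is a fixed multiple of
\[
\int\lambda^{-1/2}\sin(t\sqrt\lambda)\,e^{-it\sqrt\lambda}\,\varphi\,|\widehat g_1|^2\,d\lambda,
\]
which has a nonzero limit as $t\to\infty$. By Theorem \ref{long}, $|(u_\varepsilon(t),\psi(t))|\gtrsim\varepsilon$ in the stated range. H\"older's inequality gives the result.
\end{proof}

Next we apply the test function method of \cite{PV}. Let $0\le\phi\in\mathcal C_0^\infty(\HH)$ equal one on the unit ball, and put $\phi_\ell=\big(\chi(t/\ell)\phi(z/\ell,\tau/\ell^2)\big)^{2p'}$. Multiply \eqref{eq} by $\phi_\ell$, integrate by parts and use Young's inequality. Every global solution satisfies
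\begin{equation}\label{test}
\frac12\int_0^\infty\!\!\int|u|^p\phi_\ell\,dx\,dt+\int u_1\phi_\ell(0,x)\,dx\le C\ell^b,\qquad b=5-2p'<1.
\end{equation}
The same holds for left translates of $\phi_\ell$.

Choose $\alpha\in(0,1)$ and $\theta\in(0,\theta_p)$ such that
\begin{equation}\label{exp}
\alpha\Big(1-\frac b4\Big)+\theta\Big(2-\frac p2-b\Big)>p.
\end{equation}
This is possible. Indeed, $2-\frac p2-b=\frac{(2-p)(3+p)}{2(p-1)}$, so at $(\alpha,\theta)=(1,\theta_p)$ the left side equals $(7+p-b)/4$. This exceeds $p$ because $3p+b<7$.

\emph{Proof of (i).} Let $T=\varepsilon^{-\theta}$ and $\mathfrak n=\lfloor\varepsilon^{-\alpha}\rfloor$. A ball of radius $\varrho$ has volume $c\varrho^4$. We can therefore find points $x_1,\dots,x_{\mathfrak n}$ such that the balls $B(x_j,2T)$ are disjoint and lie in $B(0,\ell)$, with $\ell=C\mathfrak n^{1/4}T$. Consider the cluster
\[
u_1^\varepsilon(x)=\varepsilon\sum_{j=1}^{\mathfrak n}g(x_j^{-1}\circ x),\qquad\|u_1^\varepsilon\|_{W^{k,1}}\lesssim\varepsilon^{1-\alpha}.
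\]
By finite speed of propagation, the solution with data $(0,u_1^\varepsilon)$ is, on $[0,T]$, a sum of translates of $u_\varepsilon$ with disjoint supports. If it were global, Lemma \ref{lower} and \eqref{test} would give
\[
\mathfrak n\,\varepsilon^pT^{2-p/2}\lesssim(\mathfrak n^{1/4}T)^b.
\]
This contradicts \eqref{exp} for small $\varepsilon$.

\emph{Proof of (ii).} Let $u_1$ be a sum of left translates of the clusters $u_1^{2^{-j}}$, $j\ge j_0$. Place them so that the balls of radius $10\ell_j$ about their centers are disjoint. The series converges in every $W^{k,1}$. Fix $\varepsilon>0$ and $\theta'\in(\theta,\theta_p)$. For large $j$ we have $2^{j\theta}\le(\varepsilon2^{-j})^{-\theta'}$. So Lemma \ref{lower} applies to the $j$-th cluster of $\varepsilon u_1$ up to time $2^{j\theta}$. The lower bound changes only by the fixed factor $\varepsilon^p$, and \eqref{test} fails for large $j$.

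\emph{Proof of (iii).} Compactly supported smooth data are dense. To such a pair add a distant translate of $(0,u_1^\varepsilon)$, with $\varepsilon$ small. Near this cluster, the solution up to time $T$ depends only on the data in a bounded neighborhood of the cluster, and it does so continuously in the energy norm. The strict violation of \eqref{test} found in (i) therefore persists for all nearby data. Thus every nonempty open set of data contains a nonempty open set without global solutions.\qed

\section{Final remarks and open problems}

Theorem \ref{long} is needed because the solutions are real. If complex values are allowed, then $\operatorname{Im}u$ is a free wave. For the data $(0,i\varepsilon g)$ the lower bound of Lemma \ref{lower} then holds for all large times, and \eqref{test} gives blow-up for every $\varepsilon>0$ and every $1<p<2$.

For a single real datum $(0,\varepsilon g)$, the same contradiction would require the lower bound up to a time of order
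\[
\varepsilon^{-\frac{2p(p-1)}{(2-p)(3+p)}},
\]
which lies beyond the range of Theorem \ref{long}. We expect this to be the order of the lifespan for $p$ close to $2$, but we have not proved it. The endpoint $p=2$ is also outside the reach of our argument, because the estimates lose small powers of $T$.

\end{document}
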